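\documentclass{article}
\usepackage{geometry, amsthm, amsmath, amssymb, enumerate}

\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\textnormal{Int}}
\newcommand{\Max}{\textnormal{Max}}
\newcommand{\Pruf}{Pr\"{u}fer}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\oK}{\overline{K}}
\newcommand{\mcR}{\mathcal{R}}

\title{The stacked bases property for Pr\"{u}fer domains of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

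\begin{document}
\maketitle

\begin{abstract}
\noindent Let $D$ be a domain with quotient field $K$. We prove that $\Int(D)$ has the stacked bases property whenever it is a \Pruf{} domain, and that the same is true of the ring $\Int_K(A)$ of integer-valued polynomials on a $D$-algebra $A$. More generally, every \Pruf{} domain between $D[X]$ and $K[X]$ has this property if $D$ is a \Pruf{} domain that has dimension one, finite character, Noetherian spectrum, or fewer than $2^{\aleph_0}$ maximal ideals. These results follow from a new sufficient condition for an arbitrary \Pruf{} domain to have stacked bases. An example in $\Q(X)$ shows that they do not extend to rings of rational functions.
\end{abstract}

{\small \noindent Keywords: integer-valued polynomial, Pr\"ufer domain, stacked bases property, local-global ring, invariant factor theorem.

\noindent MSC Primary 13F20, 13F05, 13C10, 13A18.}

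\section{Introduction}

Let $D$ be an integral domain with quotient field $K \ne D$. For a nonempty subset $E$ of $D$, put
$$\Int(E,D)=\{f\in K[X] \mid f(E)\subseteq D\},$$
and write $\Int(D)=\Int(D,D)$. Similarly, if $A$ is a torsion-free $D$-algebra such that $A\cap K=D$ inside $K\otimes_D A$, put $\Int_K(A)=\{f\in K[X]\mid f(A)\subseteq A\}$. Each of these rings lies between $D[X]$ and $K[X]$. Apart from the algebra $A$, all rings in this paper are commutative. We ask whether the invariant factor theorem holds over those rings of integer-valued polynomials that are \Pruf{} domains.

\begin{Def}\label{def: stacked}
Let $R$ be a \Pruf{} domain, $M$ a finitely generated projective $R$-module, and $N$ a finitely generated submodule of $M$. The pair $(M,N)$ has \textit{stacked bases} if
\begin{equation*}
M=L_1\oplus\cdots\oplus L_m \quad\text{ and }\quad N=I_1L_1\oplus\cdots\oplus I_nL_n,
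\end{equation*}
where $0 \le n\le m$, each $L_i$ is projective of rank one, and $R\supseteq I_1\supseteq\cdots\supseteq I_n$ are invertible ideals. If all such pairs have stacked bases, then $R$ has the \textit{stacked bases property}.
\end{Def}

The definition is often stated for free $M$ only. We prove our positive results for projective $M$, and in our counterexample $M$ is free. When $R$ has the property, every finitely presented $R$-module is a direct sum of modules of the form $L_i/I_iL_i$ and $L_j$. If $R$ is also B\'ezout, then every matrix over $R$ has a Smith normal form.

Dedekind domains have the stacked bases property by a classical theorem of Steinitz. The question for \Pruf{} domains was taken up in the 1980s \cite{BKU, Levy, BK}; see \cite[Chapter V]{FS} for an account. It is now known that some \Pruf{} domains lack the property, since H\"agg and M\"ortberg \cite{HM} have constructed a B\'ezout domain over which a matrix has no Smith normal form. The standard positive result involves the following class of rings.

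\begin{Def}\label{def: LG}
A ring $B$ is \textit{local-global} if every polynomial over $B$, in any finite number of variables, whose values generate the unit ideal has a value that is a unit.
\end{Def}

\begin{Thm}\label{thm: BK}(\cite{BK})
Let $R$ be a \Pruf{} domain such that $R/\mfa$ is local-global for every nonzero ideal $\mfa$. Then, $R$ has the stacked bases property.
\end{Thm}

This covers \Pruf{} domains of dimension one or of finite character. It does not cover $\Int(\Z)$, which maps onto $\Z$: the values of $5Y+2$ generate the unit ideal of $\Z$, but none is a unit. Rings of integer-valued polynomials therefore became the test case for the problem \cite{Cha12, BC}. Two families have been dealt with.

\begin{Thm}\label{thm: known}\mbox{}
\begin{enumerate}[(1)]
\item (\cite{BC}) If $V$ is a rank one valuation domain and $\Int(E,V)$ is \Pruf{}, then $\Int(E,V)$ has the stacked bases property.
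\item (\cite[Theorem 2.2]{Chen}) If $D$ is the ring of integers of a number field, then $\Int(D)$ has the stacked bases property.
\end{enumerate}
\end{Thm}

Part (2) is a recent theorem of Chen, which rests on a reduction to $2\times 2$ matrices given in \cite{BC}. There are many more \Pruf{} domains of integer-valued polynomials than those in Theorem \ref{thm: known}. By \cite{Loper}, $\Int(D)$ is \Pruf{} exactly when $D$ is an almost Dedekind domain with finite residue fields whose ramification indices and residue degrees satisfy a double-boundedness condition. Such a domain may be non-Noetherian, and may have any characteristic. For algebras $A$ that are finitely generated as $D$-modules, Peruginelli and Werner \cite[Theorem 1.7]{PW} have determined when $\Int_K(A)$ is \Pruf{}. We prove that all of these rings have the stacked bases property.

Our starting point is the device behind the classification in \cite{PW}, which goes back to \cite{LW}. If a ring $\mcR\subseteq K[X]$ is cut out by a doubly bounded family of valuations, then for each prime element $p$ of the base ring there are integers $r$ and $s$ such that
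\begin{equation}\label{eq: PW}
(f^{r}-f)^{s}\in p\mcR \quad\text{ for all } f\in\mcR
\end{equation}
\cite[Proposition 4.5]{PW}. In \cite{PW}, this identity is used to prove that $\mcR$ is \Pruf{}. It also shows that $\mcR/p\mcR$ is zero-dimensional, and hence local-global. Thus, the hypothesis of Theorem \ref{thm: BK} holds for ideals generated by nonzero constants, while inverting these constants gives the principal ideal domain $K[X]$. We show that these two facts together are enough. We also show that every \Pruf{} domain between $D[X]$ and $K[X]$ satisfies a substitute for \eqref{eq: PW}, which lets us work over the following base rings.

\begin{Def}\label{def: dispersed}
A ring $B$ is \textit{clean} if, whenever $b_1+\cdots+b_n=1$ in $B$, there are orthogonal idempotents $e_i\in b_iB$ with $e_1+\cdots+e_n=1$. (For commutative rings this agrees with the usual definition \cite{Nich}.) A \Pruf{} domain $D$ is \textit{dispersed} if every overring $T$ of $D$ that is not a field has a nonzero, proper, finitely generated ideal $\mfa$ such that $T/\mfa$ is clean.
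\end{Def}

Local rings and zero-dimensional rings are clean. The main theorem has three parts: a criterion for arbitrary \Pruf{} domains, its application to rings of polynomials, and a list of base rings to which the application extends.

\begin{Thm}\label{thm: main}\mbox{}
\begin{enumerate}[(1)]
\item Let $R$ be a \Pruf{} domain. Assume that every overring $T$ of $R$ that is not a field has a nonzero, proper, finitely generated ideal $\mfa$ such that $T/\mfa$ is local-global. Then, $R$ has the stacked bases property.
\item Let $D$ be a dispersed \Pruf{} domain. Then, $D$ has the stacked bases property, and so does every \Pruf{} domain $R$ with $D[X]\subseteq R\subseteq K[X]$.
\item A \Pruf{} domain $D$ is dispersed if it satisfies any one of the following conditions.
\begin{enumerate}[(i)]
\item $D$ is one-dimensional.
\item $D$ has finite character.
\item $D$ has Noetherian spectrum.
\item $D$ has fewer than $2^{\aleph_0}$ maximal ideals.
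\end{enumerate}
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor: main}
Each of the following rings has the stacked bases property whenever it is \Pruf{}.
\begin{enumerate}[(1)]
\item $\Int(D)$, for any domain $D$.
\item $\Int_K(A)$, for any domain $D$ and any torsion-free $D$-algebra $A$ with $A\cap K=D$.
\item $\Int(E,D)$, for any dispersed \Pruf{} domain $D$ and any nonempty $E\subseteq D$.
\item Any ring between $\Z[X]$ and $\Q[X]$.
\end{enumerate}
\end{Cor}

This settles the question for $\Int(D)$ and $\Int_K(A)$, and contains both parts of Theorem \ref{thm: known}. In part (3), some hypothesis on $D$ is necessary (Remark \ref{rem: hypothesis}). We do not know whether it would suffice to assume that $D$ has the stacked bases property.

Section \ref{sec: summands} recalls how stacked bases are obtained from rank one summands. In Section \ref{sec: sufficient}, we show how to correct a rank one summand along a local-global quotient (Proposition \ref{prop: correction}), and we deduce parts (1) and (3) of Theorem \ref{thm: main}. Section \ref{sec: polynomials} establishes the substitute for \eqref{eq: PW} and completes the proofs. In Section \ref{sec: example}, we intersect valuation domains of $\Q(X)$ and find that the stacked bases property holds when the local degrees are bounded, but can fail when the bound is removed.

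\section{Rank one summands}\label{sec: summands}

This section collects standard material in the form in which it will be used. The proofs are short, so most are included.

\begin{Lem}\label{lem: overrings}
Let $R$ be a \Pruf{} domain and let $T$ be an overring of $R$.
\begin{enumerate}[(1)]
\item Every finitely generated torsion-free $R$-module is projective.
\item $T$ is \Pruf{}, $T_\mfq=R_{\mfq\cap R}$ for each prime $\mfq$ of $T$, and $I=(I\cap R)T$ for each ideal $I$ of $T$.
\item There is an injection $\iota:\Max(T)\to\Max(R)$ such that $\mfn\cap R\subseteq\iota(\mfn)$ for all $\mfn$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), see \cite[Chapter V]{FS}, and for (2), see \cite[Theorem 26.1]{Gilm}. For (3), let $\iota(\mfn)$ be any maximal ideal containing $\mfn\cap R$. If $\iota(\mfn)=\iota(\mfn')$, then $\mfn\cap R$ and $\mfn'\cap R$ are comparable, because $R_{\iota(\mfn)}$ is a valuation domain. By (2), $\mfn$ and $\mfn'$ are comparable, so they are equal.
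\end{proof}

\begin{Not}\label{not: modules}
Let $R$ be a \Pruf{} domain with quotient field $F$. Throughout, $M$ denotes a finitely generated projective $R$-module, viewed inside $F\otimes_R M$, and $N$ denotes a finitely generated submodule of $M$.
\begin{itemize}
\item Let $M^*=\text{Hom}_R(M,R)$. For a maximal ideal $\mfm$ and $x\in M$, we have $x\in\mfm M$ if and only if $\varphi(x)\in\mfm$ for all $\varphi\in M^*$.
\item The \textit{content} $c(N)$ is the ideal generated by all $\varphi(x)$ with $\varphi\in M^*$ and $x\in N$. We call $N$ \textit{basic} if $c(N)=R$; equivalently, $N\not\subseteq\mfm M$ for every maximal ideal $\mfm$.
\item A \textit{line} is a one-dimensional subspace $\ell$ of $F\otimes_R M$, and we put $M_\ell=M\cap\ell$. Since $M/M_\ell$ is finitely generated and torsion-free, $M_\ell$ is a rank one summand of $M$. Every rank one summand has this form.
\item Let $T$ be an overring of $R$. Then, $TM\cong T\otimes_R M$ is projective over $T$, and $TM\cap\ell=TM_\ell$. If $N$ is basic in $M$, then $TN$ is basic in $TM$.
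\end{itemize}
\end{Not}

The next lemma is the equivalence of the stacked bases property with the so-called UCS property, which appears in \cite{BKU}.

\begin{Lem}\label{lem: UCS}
Let $R$ be a \Pruf{} domain.
\begin{enumerate}[(1)]
\item If $N$ is basic and $(M,N)$ has stacked bases, then $N$ contains a rank one summand of $M$.
\item Assume that, for every $M$, each basic submodule of $M$ contains a rank one summand of $M$. Then, $R$ has the stacked bases property.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) In Definition \ref{def: stacked} we have $I_1=c(N)=R$, so $L_1\subseteq N$.

(2) We use induction on the rank of $M$, the case $M=0$ being trivial. If $N=0$, split off any rank one summand and apply the induction hypothesis to a complement. If $N\ne0$, then $I=c(N)$ is invertible, and $N'=I^{-1}N$ is a basic submodule of $M$. So, $M=L\oplus C$ with $L\subseteq N'$ of rank one, and then $N'=L\oplus(N'\cap C)$. The module $N'\cap C$ is finitely generated, so $(C,N'\cap C)$ has stacked bases. Multiplying by $I$ gives stacked bases for $(M,N)$.
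\end{proof}

We also need some ways of recognizing local-global rings; see \cite{EG} for more on this class.

\begin{Lem}\label{lem: LG}\mbox{}
\begin{enumerate}[(1)]
\item Semilocal rings are local-global, and so are directed unions of semilocal subrings.
\item If $\mfa$ is an ideal of a ring $B$ and $B/\mfa$ is local-global, then so is $B/\mfa^k$ for all $k\ge1$.
\item Let $B$ be a clean ring and let $C$ be a $B$-algebra such that $C_\mfm$ is local-global for each $\mfm\in\Max(B)$. Then, $C$ is local-global. In particular, clean rings are local-global.
\end{enumerate}
\end{Lem}
\begin{proof}
In each part, let $g$ be a polynomial whose values generate the unit ideal.

(1) Over a semilocal ring, choose for each maximal ideal a point at which $g$ is nonzero modulo that ideal, and apply the Chinese Remainder Theorem. In a directed union, some member contains the coefficients of $g$ together with the finitely many elements needed to write $1$ as a combination of values of $g$.

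(2) An element that is a unit modulo $\mfa$ is a unit modulo $\mfa^k$.

(3) For each $\mfm$, the polynomial $g$ has a unit value over $C_\mfm$, and hence over $C[1/b]$ for some $b\in B\setminus\mfm$. Finitely many of these elements, say $b_1,\ldots,b_n$, generate the unit ideal of $B$. So, there are orthogonal idempotents $e_i\in b_iB$ with sum $1$. Since $b_i$ acts invertibly on $Ce_i$, the polynomial $g$ has a unit value over each $Ce_i$, and thus over $C=\prod_i Ce_i$. The last assertion is the case $C=B$.
\end{proof}

\section{A sufficient condition}\label{sec: sufficient}

We keep Notation \ref{not: modules}. The aim is to start from a rank one summand that lies in $N$ away from a closed set, and to move it so that it lies in $N$ everywhere. The first lemma supplies a vector in $N$ that points in a suitable direction along the closed set.

\begin{Lem}\label{lem: vector}
Let $N$ be basic in $M$, let $J$ be a projective $R$-module of rank one, and let $\lambda:N\to J$ be a surjective homomorphism. Let $\mfa$ be an ideal such that $R/\mfa$ is local-global. Then, there exist $z\in N$, $\varphi\in M^*$, and $\psi\in J^*$ such that
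\begin{equation*}
\varphi(z) \text{ is a unit modulo } \mfa \quad\text{ and }\quad \psi(\lambda(z))\equiv 1 \pmod{\mfa^2}.
\end{equation*}
\end{Lem}
\begin{proof}
Choose finite generating sets $\{x_i\}$ of $N$, $\{\varphi_j\}$ of $M^*$, and $\{\psi_k\}$ of $J^*$. Consider the polynomial
\begin{equation*}
g(Y,U,W)=\Big(\sum_{i,j}Y_iU_j\,\varphi_j(x_i)\Big)\Big(\sum_{i,k}Y_iW_k\,\psi_k(\lambda(x_i))\Big).
\end{equation*}
Its values over $R$ are the products $\varphi(z)\psi(\lambda(z))$ with $z\in N$, $\varphi\in M^*$, and $\psi\in J^*$.

Let $\mfm\in\Max(R)$. The submodule $N\cap\mfm M$ of $N$ is proper because $N$ is basic, and $\lambda^{-1}(\mfm J)$ is proper because $\lambda$ is surjective. No group is the union of two proper subgroups, so some $z\in N$ lies outside both. For this $z$, we can choose $\varphi$ and $\psi$ with $\varphi(z)\psi(\lambda(z))\notin\mfm$. Hence, the values of $g$ generate the unit ideal.

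It follows that some value $\varphi(z)\psi(\lambda(z))$ is a unit modulo $\mfa$. Both factors are then units modulo $\mfa^2$, and we finish by multiplying $\psi$ by a suitable element of $R$.
\end{proof}

The following proposition is a relative form of the theorem of Brewer and Klingler. It requires only one quotient of $R$ to be local-global.

\begin{Prop}\label{prop: correction}
Let $N$ be basic in $M$. Assume that there are a rank one summand $L$ of $M$ and a nonzero ideal $\mfa$ of $R$ such that $\mfa L\subseteq N$ and $R/\mfa$ is local-global. Then, $N$ contains a rank one summand of $M$.
\end{Prop}
\begin{proof}
Write $M=L\oplus C$, with projections $\lambda:M\to L$ and $\kappa:M\to C$. For $a\in\mfa$ and $x\in N$, we have $a\kappa(x)=ax-a\lambda(x)\in N$. Thus,
\begin{equation}\label{eq: kappa}
\mfa\,\kappa(N)\subseteq N.
\end{equation}
Let $J=\lambda(N)$. Then, $J$ is finitely generated and $\mfa L\subseteq J\subseteq L$, so $J$ is projective of rank one by Lemma \ref{lem: overrings}(1). Take $z$, $\varphi$, and $\psi$ as in Lemma \ref{lem: vector}, and define
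\begin{equation*}
\sigma:J\to M,\qquad \sigma(y)=y+\psi(y)\kappa(z).
\end{equation*}
Since $\lambda(\sigma(y))=y$, the image of $\sigma$ spans a line $\ell$. We claim that $M_\ell\subseteq N$.

This may be checked at each maximal ideal $\mfm$. The module $(M_\ell)_\mfm=M_\mfm\cap\ell$ is free of rank one, so it is generated by any of its elements outside $\mfm M_\mfm$. It is therefore enough to find an element of $\ell\cap N_\mfm$ that is not in $\mfm M_\mfm$.

Suppose first that $\mfa\subseteq\mfm$. By \eqref{eq: kappa},
\begin{equation*}
\sigma(\lambda(z))=z+\big(\psi(\lambda(z))-1\big)\kappa(z)\in z+\mfa^2\kappa(N)\subseteq z+\mfa N.
\end{equation*}
So, $\sigma(\lambda(z))\in\ell\cap N$. Its image under $\varphi$ is congruent to $\varphi(z)$ modulo $\mfa$, and hence is not in $\mfm$. Thus, $\sigma(\lambda(z))\notin\mfm M_\mfm$.

Suppose next that $\mfa\not\subseteq\mfm$. Then, $J_\mfm=L_\mfm\subseteq N_\mfm$, and $\kappa(z)\in N_\mfm$ by \eqref{eq: kappa}. Let $y\in J$ generate $L_\mfm$. We have $\sigma(y)\in\ell\cap N_\mfm$, and $\sigma(y)\notin\mfm M_\mfm$ because $\lambda(\sigma(y))=y\notin\mfm L_\mfm$. This proves the claim.
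\end{proof}

A maximality argument on overrings lets us make infinitely many such corrections.

\begin{Thm}\label{thm: criterion}
Let $R$ be a \Pruf{} domain. Assume that every overring $T\ne F$ of $R$ has a nonzero, proper, finitely generated ideal $\mfa$ such that $T/\mfa$ is local-global. Then, $R$ has the stacked bases property.
\end{Thm}
\begin{proof}
Fix $M$ and a basic submodule $N$. Call an overring $T$ of $R$ \textit{good} if $M_\ell\subseteq TN$ for some line $\ell$. By Notation \ref{not: modules}, this is equivalent to saying that $TN$ contains a rank one summand of $TM$. By Lemma \ref{lem: UCS}(2), it suffices to prove that $R$ is good.

Suppose that it is not. Each $M_\ell$ is finitely generated, so if the union of a chain of overrings is good, then some member of the chain is good. By Zorn's lemma, there is an overring $T$ that is maximal among those that are not good. The field $F$ is good because $N\ne0$. So, $T\ne F$, and $T$ has an ideal $\mfa$ as in the hypothesis.

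Since $T$ is \Pruf{}, $\mfa$ is invertible. Since $\mfa$ is proper, the overring $T'=\bigcup_{k\ge1}\mfa^{-k}$ strictly contains $T$. Hence, $T'$ is good, and there is a line $\ell$ with $M_\ell\subseteq T'N$. By finite generation, $M_\ell\subseteq\mfa^{-k}TN$ for some $k \ge 1$; that is,
\begin{equation*}
\mfa^k\,(TM_\ell)\subseteq TN.
\end{equation*}
The ring $T/\mfa^k$ is local-global by Lemma \ref{lem: LG}(2). Proposition \ref{prop: correction}, applied over $T$, now shows that $T$ is good. This is a contradiction.
\end{proof}

\begin{Cor}\label{cor: dispersed}
Every dispersed \Pruf{} domain has the stacked bases property.
\end{Cor}
\begin{proof}
Apply Lemma \ref{lem: LG}(3) and Theorem \ref{thm: criterion}.
\end{proof}

It remains to give examples of dispersed domains. For B\'ezout domains, the use of cardinality conditions like (iv) below to obtain Smith normal forms goes back to Shores and Wiegand \cite{SW}.

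\begin{Prop}\label{prop: dispersed}
Let $D$ be a \Pruf{} domain that (i) is one-dimensional, or (ii) has finite character, or (iii) has Noetherian spectrum, or (iv) has fewer than $2^{\aleph_0}$ maximal ideals. Then, $D$ is dispersed.
\end{Prop}
\begin{proof}
Let $T\ne K$ be an overring of $D$, and let $\mfn\in\Max(T)$. Choose a nonzero $a\in\mfn\cap D$.

(i) By Lemma \ref{lem: overrings}(2), $T$ is one-dimensional. So, $T/aT$ is zero-dimensional.

(ii) By Lemma \ref{lem: overrings}(3), $a$ lies in only finitely many maximal ideals of $T$. Choose $b\in\mfn$ outside all of these other than $\mfn$. Then, $T/(a,b)$ is local.

(iii) Radical ideals of $D$ satisfy the ascending chain condition. By Lemma \ref{lem: overrings}(2), so do those of $T$. Hence, $\mfn$ is the radical of a finitely generated ideal $\mfa$, and $T/\mfa$ is local.

(iv) Suppose that each nonzero, proper, finitely generated ideal $\mfa$ of $T$ lies in two distinct maximal ideals. Choose $x$ in one of them such that $1-x$ is in the other. Then, $\mfa+xT$ and $\mfa+(1-x)T$ are proper, finitely generated, and comaximal. Starting from $aT$ and repeating this step, we obtain an infinite binary tree of ideals. The union along each branch is a proper ideal, and distinct branches give comaximal unions. So, $T$ has at least $2^{\aleph_0}$ maximal ideals, contrary to Lemma \ref{lem: overrings}(3). Thus, $T/\mfa$ is local for some such $\mfa$.
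\end{proof}

\section{\Pruf{} domains between $D[X]$ and $K[X]$}\label{sec: polynomials}

For the rings considered in \cite{PW}, the identity \eqref{eq: PW} provides the local-global quotients required by Theorem \ref{thm: criterion}. In general, residue fields may be infinite and ramification may be unbounded, so no single polynomial can play the role of $(Y^r-Y)^s$. It turns out to be enough to have a polynomial that depends on $f$. We call $q\in D[Y]$ \textit{primitive} if its coefficients generate the unit ideal.

\subsection{Primitive relations modulo an ideal of $D$}

A valuation domain $W$ of an extension field of $K$ is \textit{residually algebraic over $K$} if its residue field is algebraic over that of $W\cap K$. The next lemma is in the spirit of \cite{LT} and \cite{Per}, where such conditions are studied over $\Z$ and over rank one valuation domains.

\begin{Lem}\label{lem: residually algebraic}
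Let $R$ be a \Pruf{} domain with $D[X]\subseteq R\subseteq K[X]$. Let $W$ be a valuation overring of $R$ that does not contain $K$. Then, $W$ is residually algebraic over $K$.
\end{Lem}
\begin{proof}
Suppose not, and let $h\in K(X)$ be a unit of $W$ whose residue is transcendental over the residue field of $W\cap K$. Let $\oK$ be an algebraic closure of $K$. Extend $W$ to a valuation domain $\overline W$ of $\oK(X)$, and let $\overline V=\overline W\cap\oK$. The residue of $h$ remains transcendental over the residue field of $\overline V$.

By Abhyankar's inequality \cite[Chapter VI, \S10.3]{Bou}, the value group of $\overline W$ is torsion over that of $\overline V$. The latter group is divisible, so the two are equal. Factoring $h$ into linear terms, we may therefore write
\begin{equation*}
h=c\prod_i\Big(\frac{X-a_i}{b_i}\Big)^{\pm1},\qquad a_i\in\oK,\quad b_i, c\in\oK^\times,
\end{equation*}
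where each $(X-a_i)/b_i$, and hence also $c$, is a unit of $\overline W$. One of these units, say $Z=(X-a)/b$, has transcendental residue. So, the value of a polynomial in $Z$ over $\oK$ is the least value of its coefficients, and $\overline W\cap\oK[X]=\overline V[Z]$.

The integral closure $\overline R$ of $R$ in $\oK(X)$ is a \Pruf{} domain \cite[Theorem 22.3]{Gilm} with quotient field $\oK(X)$. It is contained in the integrally closed rings $\overline W$ and $\oK[X]$. Thus, $\overline V[Z]$ is an overring of $\overline R$, and so is \Pruf{}. But $\overline V$ is not a field, and a polynomial ring over a domain that is not a field is never \Pruf{}.
\end{proof}

Here is the promised substitute for \eqref{eq: PW}.

\begin{Lem}\label{lem: primitive}
Let $D$ be a \Pruf{} domain, $T$ a domain containing $D$, and $\mfa$ an ideal of $D$. Assume that, for each prime $\mfq\supseteq\mfa T$ of $T$, the residue field of $T_\mfq$ is algebraic over that of $D_{\mfq\cap D}$. Then, for each $f\in T$, there is a primitive $q\in D[Y]$ such that $q(f)\in\mfa T$.
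\end{Lem}
\begin{proof}
The set $\Sigma=\{q(f)\mid q\in D[Y]\text{ is primitive}\}$ is multiplicatively closed. Suppose that it does not meet $\mfa T$. Then, there is a prime $\mfq\supseteq\mfa T$ that does not meet $\Sigma$. Let $P=\mfq\cap D$. By assumption, $h(f)\in\mfq$ for some $h\in D[Y]$ whose coefficients are not all in $P$.

The ideal $I$ generated by the coefficients of $h$ is invertible, and $I^{-1}\subseteq D_P$ because $I\not\subseteq P$. Let $b_0,\ldots,b_k$ generate $I^{-1}$, choose $m>\deg h$, and put $g=\sum_i b_iY^{im}$. The coefficients of $q=gh$ generate $I^{-1}I=D$, so $q$ is a primitive polynomial in $D[Y]$. However, $g(f)\in T_\mfq$, and therefore $q(f)\in\mfq T_\mfq\cap T=\mfq$. This contradicts the choice of $\mfq$.
\end{proof}

\subsection{Proving that $T/\mfa T$ is local-global}

\begin{Lem}\label{lem: semilocal}
Let $V$ be a valuation domain and let $q_1,\ldots,q_r\in V[Y]$ be primitive. Then, the ring $C=V[Y_1,\ldots,Y_r]/(q_1(Y_1),\ldots,q_r(Y_r))$ has only finitely many maximal ideals.
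\end{Lem}
\begin{proof}
Let $K$ be the quotient field of $V$. By Gauss's lemma, each $V[Y]/(q_i)$ is torsion-free, and hence flat, over $V$. Their tensor product $C$ is then flat as well. A minimal prime of $C$ consists of zero divisors, so it meets $V$ in $\{0\}$. Thus, the minimal primes of $C$ correspond to primes of the finite-dimensional $K$-algebra $K\otimes_V C$, and they are finite in number.

Let $\mfp$ be one of them. The domain $C/\mfp$ contains $V$, and its quotient field $K'$ is a finite extension of $K$. The integral closure $V'$ of $V$ in $K'$ is a \Pruf{} domain with finitely many maximal ideals \cite[Chapter VI, \S8]{Bou}. The integral closure of $C/\mfp$ is an overring of $V'$, so it has finitely many maximal ideals by Lemma \ref{lem: overrings}(3). By lying over, so does $C/\mfp$.
\end{proof}

\begin{Prop}\label{prop: LG quotient}
Let $D$, $T$, and $\mfa$ satisfy the hypotheses of Lemma \ref{lem: primitive}. If $D/\mfa$ is clean, then $T/\mfa T$ is local-global.
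\end{Prop}
\begin{proof}
Let $B=T/\mfa T$. By Lemma \ref{lem: LG}(3), it is enough to show that $B_\mfm$ is local-global for each maximal ideal $\mfm\supseteq\mfa$ of $D$. The ring $B_\mfm$ is the directed union of the $D_\mfm$-subalgebras generated by the images of finitely many elements $f_1,\ldots,f_r\in T$. By Lemma \ref{lem: primitive}, the image of each $f_i$ is a root of a primitive polynomial. So, each of these subalgebras is a quotient of a ring as in Lemma \ref{lem: semilocal}, and is semilocal. Now apply Lemma \ref{lem: LG}(1).
\end{proof}

The resulting theorem is not limited to rings of polynomials.

\begin{Thm}\label{thm: curves}
Let $D$ be a dispersed \Pruf{} domain, and let $R\supseteq D$ be a \Pruf{} domain whose quotient field $F$ has transcendence degree at most $1$ over $K$. Assume that every valuation overring of $R$ that does not contain $K$ is residually algebraic over $K$. Then, $R$ has the stacked bases property.
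\end{Thm}
\begin{proof}
We verify the hypothesis of Theorem \ref{thm: criterion}. Let $T\ne F$ be an overring of $R$, and let $D'=T\cap K$.

If $D'=K$, then each localization of $T$ at a prime is a valuation domain of $F$ containing $K$, and so has rank at most $1$. Thus, $T$ is one-dimensional. For any nonzero nonunit $a\in T$, the ring $T/aT$ is zero-dimensional, and hence local-global.

If $D'\ne K$, then $D'$ has a nonzero, proper, finitely generated ideal $\mfa$ such that $D'/\mfa$ is clean. The ideal $\mfa T$ is proper, since otherwise $\mfa^{-1}\subseteq T\cap K=D'$. Let $\mfq\supseteq\mfa T$ be a prime of $T$. Then, $T_\mfq$ is a valuation overring of $R$ that does not contain $K$, and $T_\mfq\cap K=D'_{\mfq\cap D'}$ because $D'$ is \Pruf{}. So, $D'$, $T$, and $\mfa$ satisfy the hypotheses of Lemma \ref{lem: primitive}. By Proposition \ref{prop: LG quotient}, $T/\mfa T$ is local-global.
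\end{proof}

\subsection{The proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part (1) is Theorem \ref{thm: criterion}, and part (3) is Proposition \ref{prop: dispersed}. In part (2), the assertion about $D$ is Corollary \ref{cor: dispersed}. The assertion about $R$ follows from Lemma \ref{lem: residually algebraic} and Theorem \ref{thm: curves}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
(1) If $\Int(D)$ is \Pruf{}, then $D$ is almost Dedekind \cite[Proposition 6.3]{Cha87}. In particular, $D$ is a one-dimensional \Pruf{} domain, and Theorem \ref{thm: main} applies.

(2) Since $A\cap K=D$, we have $D[X]\subseteq\Int_K(A)\subseteq\Int(D)$. If $\Int_K(A)$ is \Pruf{}, then so is its overring $\Int(D)$. As in (1), $D$ is then dispersed, and Theorem \ref{thm: main}(2) applies to $\Int_K(A)$.

Parts (3) and (4) are immediate from Theorem \ref{thm: main}.
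\end{proof}

\section{A two-dimensional example}\label{sec: example}

We close by showing that residual algebraicity cannot be omitted from Theorem \ref{thm: curves}, even when $D=\Z$ and $F=\Q(X)$. The example is built from the valuation domains used in \cite[Section 4.2]{PW}, but without a bound on their degrees. The obstruction is one of parity, and is an arithmetic counterpart of the non-orientable line bundle used in \cite{HM}.

\begin{Not}
For $p\in\{3,5\}$, let $\Omega_p$ be the set of points $\alpha\in\mathbb{P}^1(\overline{\Q}_p)$ such that $[\Q_p(\alpha):\Q_p]$ is odd. For $\alpha\in\Omega_p$, define the valuation domain
\begin{equation*}
V_{p,\alpha}=\{f\in\Q(X)\mid f \text{ has no pole at } \alpha \text{ and } v_p(f(\alpha))\ge0\}.
\end{equation*}
Let $\mcR$ be the intersection of all the $V_{p,\alpha}$. For $n\ge1$, let $\mcR_n$ be the intersection of those with $[\Q_p(\alpha):\Q_p]\le n$, so that $\mcR=\bigcap_n\mcR_n$.
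\end{Not}

The residue field of $\Q_p(\alpha)$ has odd degree over $\mathbb{F}_p$, and $2$ is not a square modulo $3$ or $5$. So, $2$ is not a square in that field, nor in the residue field of $V_{p,\alpha}$. The argument for part (1) below is the classical one of \cite{Dress, Roq}.

\begin{Lem}\label{lem: example}\mbox{}
\begin{enumerate}[(1)]
\item $\mcR$ is a two-dimensional \Pruf{} domain with quotient field $\Q(X)$.
\item For each $n\ge1$, $\mcR_n$ is a \Pruf{} domain with the stacked bases property.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $f,g\in\Q(X)$ be nonzero. If $w$ is the valuation of some $V_{p,\alpha}$, then $w(f^2-2g^2)=2\min\{w(f),w(g)\}$. So, $f^2$, $fg$, and $g^2$ all lie in $(f^2-2g^2)\mcR$. Taking $g=1$ shows that $f$ is a quotient of two elements of $\mcR$. Taking $f,g\in\mcR$ shows that $(f,g)^2$ is principal, so $(f,g)$ is invertible. Hence, $\mcR$ is \Pruf{}. Its dimension is $2$, because valuation domains of $\Q(X)$ have rank at most $2$, and $V_{3,0}$ has rank $2$.

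(2) The overring $\mcR_n$ of $\mcR$ is \Pruf{}. As in \eqref{eq: PW}, for $p\in\{3,5\}$ and $r=p^{n!}$ we have $(f^r-f)^n\in p\mcR_n$ for all $f\in\mcR_n$. So, each prime of $\mcR_n$ containing $3$ or $5$ has finite residue field. All other rational primes are units of $\mcR_n$. Thus, each valuation overring of $\mcR_n$ that does not contain $\Q$ has finite residue field, and Theorem \ref{thm: curves} applies with $D=\Z$.
\end{proof}

\begin{Thm}\label{thm: example}
The \Pruf{} domain $\mcR$ does not have the stacked bases property.
\end{Thm}
\begin{proof}
Let $M=\mcR^2$. Let $L_0$ and $L_1$ be the rank one summands of $M$ cut out by the lines through $(1,0)$ and $(X,1)$, respectively, and put
\begin{equation*}
N=5L_0+3L_1+15M.
\end{equation*}
No maximal ideal contains both $3$ and $5$, so $N$ is basic. By Lemma \ref{lem: UCS}(1), it suffices to show that $N$ contains no rank one summand of $M$.

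Suppose that $M_\ell\subseteq N$ for some line $\ell$. There are coprime binary forms $G,H\in\Q[X_0,X_1]$ of the same degree $d\ge0$ such that $\ell$ is spanned by $(G(X,1),H(X,1))$. Fix $p$ and $\alpha\in\Omega_p$. Let $V=V_{p,\alpha}$, and let $\mathcal{O}$ be the ring of integers of $\Q_p(\alpha)$. Write $\alpha=(\alpha_0:\alpha_1)$, where $(\alpha_0,\alpha_1)\in\mathcal{O}^2$ is unimodular. The summand $VM_\ell$ of $V^2$ is generated by a unimodular vector $x\in VN$. Its value $x(\alpha)=(\xi_0,\xi_1)$ is a unimodular vector in $\mathcal{O}^2$, and is a nonzero multiple of $(G(\alpha_0,\alpha_1),H(\alpha_0,\alpha_1))$.

If $p=3$, then $x\in VL_0+3V^2$. So, $\xi_1\in3\mathcal{O}$, and $\xi_0$ is a unit. Hence, $G$ has no zero in $\Omega_3$.

If $p=5$, then $x\in VL_1+5V^2$. So, $(\xi_0,\xi_1)\equiv c\,(\alpha_0,\alpha_1)$ modulo $5\mathcal{O}$ for some unit $c$ of $\mathcal{O}$, and
\begin{equation*}
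\alpha_0\xi_0-2\alpha_1\xi_1\equiv c\,(\alpha_0^2-2\alpha_1^2)\pmod{5\mathcal{O}}.
\end{equation*}
The right side is a unit, because $2$ is not a square in the residue field of $\mathcal{O}$. Hence, $X_0G-2X_1H$ has no zero in $\Omega_5$.

A nonzero binary form of odd degree over $\Q_p$ has an irreducible factor of odd degree, and therefore has a zero in $\Omega_p$. It follows that $d$ and $d+1$ are both even, which is impossible.
\end{proof}

\begin{Rem}\label{rem: hypothesis}
The hypothesis that $D$ is dispersed cannot simply be deleted from Theorem \ref{thm: main}(2) or Corollary \ref{cor: main}(3). Let $D=\mcR$, let $K=\Q(X)$, and let $Y$ be a new variable. Then, $R=\Int(\{0\},D)=D+YK[Y]$ is a \Pruf{} domain \cite{CMZ}. With $N$ as in Theorem \ref{thm: example}, $RN$ is a basic submodule of $R^2$. If it contained a rank one summand of $R^2$, then evaluation at $Y=0$ would give a rank one summand of $D^2$ inside $N$. So, $R$ does not have the stacked bases property.
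\end{Rem}

\end{document}
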